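\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SU}{SU}

\title[Hrushovski's structures are not measurable]{Hrushovski's $\omega$-categorical structures\\ are not measurable}
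\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no non-degenerate $\omega$-categorical Hrushovski construction is measurable in the sense of Macpherson and Steinhorn, or even interpretable in an $\omega$-categorical measurable structure. Non-measurability was known only for special families. The result follows from a F\o lner-type theorem that holds in every $\omega$-categorical measurable structure. We also show that such a structure is one-based unless algebraic closure grows at least doubly exponentially. Both results support a conjecture of Elwes and Macpherson, which we do not prove in full. Our method is to treat a measure as a solution of amalgamation equations, similar to those Harman, Nekrasov and Snowden study for trees, and to evaluate these equations on finite sets of interalgebraic elements.
\end{abstract}

\maketitle
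\tableofcontents

\section{Introduction}

This paper answers the question of whether Hrushovski's $\omega$-categorical structures can be measurable: they cannot. We prove two theorems about an arbitrary $\omega$-categorical measurable structure. The first says that it contains dense finite configurations, which Hrushovski's structures lack. The second says that it is one-based if its algebraic closure does not grow very fast. These are described in \S \ref{ss:intro-sparse} and \S \ref{ss:intro-growth}. Earlier work and related methods are discussed in \S \ref{ss:intro-motiv}.

\subsection{Sparse relations} \label{ss:intro-sparse}

A structure is \defn{measurable}, in the sense of Macpherson and Steinhorn \cite{MS}, if its non-empty definable sets can be given a dimension in $\bN$ and a measure in $\bR_{>0}$ that behave like the exponent and the leading coefficient of a point count (Definition~\ref{defn:meas}). Examples include pseudofinite fields, infinite vector spaces over a finite field, and the random graph. The last two are $\omega$-categorical. Here is our first result.

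\begin{theorem} \label{mainthm}
Let $M$ be an $\omega$-categorical measurable structure. Let $X$ be a non-empty definable set in $M^{\eq}$, and let $\pi_1, \ldots, \pi_r$ be definable maps on $X$, all of whose non-empty fibers are infinite. For every $\epsilon>0$ there is a finite non-empty subset $E \subset X$ such that
\begin{displaymath}
|\pi_i(E)| \le \epsilon |E| \qquad \text{for all $1 \le i \le r$.}
\end{displaymath}
\end{theorem}

For example, let $X$ be the edge set of a definable graph in which every vertex has infinite degree, and let $\pi_1$ and $\pi_2$ give the ends of an edge. The theorem then says that the graph has finite subgraphs of arbitrarily large average degree.

Call a relation $R$ on a structure $N$ \defn{sparse} if there is a constant $C$ such that every finite set $A \subset N$ contains at most $C|A|$ tuples of $R$. Call it \defn{non-degenerate} if some tuple of $R$ is not algebraic over any one of its entries.

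\begin{corollary} \label{maincor}
An $\omega$-categorical structure with a sparse non-degenerate $\varnothing$-definable relation is not interpretable in any $\omega$-categorical measurable structure. In particular, it is not measurable, and neither is any of its $\omega$-categorical expansions.
\end{corollary}

The basic relations of a Hrushovski construction are always sparse, because the predimension is non-negative. Such a relation is non-degenerate as soon as single points are algebraically closed and some tuple has two distinct entries, as in the standard examples. The corollary therefore applies regardless of the arities, the weights and the control function; see \S \ref{ss:hrush}.

The idea of the proof is as follows. We take $m$ independent copies of a parameter that lowers the dimension of $X$ as little as possible. They cut out pieces of $X$ whose total measure is proportional to $m$. The image of these pieces under $\pi_i$ either lies in a fixed set of the same dimension, or has smaller dimension. By $\omega$-categoricity the pieces break up into finite classes, and the measure equations convert the first alternative into a count inside a single class. The second alternative is handled by induction on dimension.

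\subsection{Growth of algebraic closure} \label{ss:intro-growth}

A measurable structure $M$ is supersimple of finite rank. It is \defn{one-based} if any two elements $a$ and $b$ of $M^{\eq}$ are independent over $\acl(a) \cap \acl(b)$. For a sort $S$ of $M^{\eq}$, put
\begin{displaymath}
g_S(n) = \max \{ |S \cap \acl(A)| : A \subset M,\ |A| \le n \}.
\end{displaymath}
This is finite when $M$ is $\omega$-categorical. Our second result makes no assumption on how $M$ was built.

\begin{theorem} \label{mainthm2}
Let $M$ be an $\omega$-categorical measurable structure that is not one-based. Then there are a sort $S$ and a real number $c>0$ such that
\begin{displaymath}
g_S(n) \ge 2^{2^{cn}} \qquad \text{for all large $n$.}
\end{displaymath}
\end{theorem}

The proof shows that if a typical point of rank one is interalgebraic with $s$ others over some base, then after adding a bounded number of parameters it is interalgebraic with a constant times $s^2$ others.

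\subsection{Motivation} \label{ss:intro-motiv}

Elwes and Macpherson \cite{EM} asked whether every $\omega$-categorical measurable structure is one-based, and the positive answer has come to be known as their conjecture. It is an analog of the theorem of Cherlin, Harrington and Lachlan \cite{CHL} on $\omega$-categorical $\omega$-stable structures. It holds for stable structures, by work of Hrushovski \cite{Unimod} and Elwes \cite{Elwes}. It also holds for structures homogeneous in a finite relational language, where Baldwin, Freitag and Mutchnik \cite{BFM} deduce one-basedness from simplicity alone.

The only published $\omega$-categorical supersimple structures of finite rank that we know not to be one-based come from Hrushovski's construction \cite{Lascar, Evans1}. These are thus the natural candidates for a counterexample. Evans \cite{Evans2} showed that some of them are not measurable, by deriving a higher amalgamation property from the hypergraph removal lemma. Marimon \cite{Marimon} excluded a further class, whose members can satisfy independent $n$-amalgamation for all $n$, by using a probabilistic independence theorem. These are the closest results to ours. Both concern suitably chosen parameters in the construction, and they leave open whether some other choice is measurable. Corollary~\ref{maincor} settles this question. Theorem~\ref{mainthm2} proves the conjecture for all structures whose algebraic closure grows less than doubly exponentially in each sort. We do not prove the conjecture in general.

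Our argument has parallels with the method by which Harman, Nekrasov and Snowden \cite{HNS} find the measures, in the sense of \cite{HS}, on the class of trees. They regard a measure as a solution to two families of equations: linear ones, which sum over amalgamations, and quadratic ones, which compare two orders of adding points. They then reduce the system to minimal configurations, where it can be solved. A Macpherson--Steinhorn measure satisfies the leading-order part of the same system (\S \ref{ss:equations}). We apply the quadratic equations to a point together with its interalgebraicity class, and our minimal configurations are the extensions that lose the least dimension.

Several other ideas in the proofs have earlier sources. Lemma~\ref{lem:count} is a definable form of the mass transport principle \cite{BLPS}, and is close to unimodularity in the sense of \cite{Unimod}. Comparing the measures of edges and vertices in a graph with finite components is basic to the theory of cost \cite{Gaboriau}. Passing to a forking extension of largest rank is a standard step in coordinatization \cite{CHL, HKP}. Finally, Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} showed that sparse graphs obstruct $\omega$-categorical expansions with amenable automorphism group, and Corollary~\ref{maincor} has the same form as their theorem.

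\subsection{Open problems}

Besides the conjecture itself, two questions suggest themselves.

(a) Our proof of Theorem~\ref{mainthm} gives no useful bound on the size of $E$. Can one always find arbitrarily large $E$ with $|\pi_i(E)| \le |E|^{1-c}$, for a fixed $c>0$?

(b) We use that measures are positive and that dimensions are integers. The measures of \cite{HNS} take values of both signs, and involve no dimension. Can a non-degenerate Hrushovski construction carry a regular measure in that sense?

\subsection{Outline}

Section~\ref{s:meas} sets up the measure equations and proves the counting lemma on which everything rests. Theorem~\ref{mainthm} and Corollary~\ref{maincor} are proved in \S \ref{s:folner}, and Theorem~\ref{mainthm2} in \S \ref{s:growth}. Two examples are worked out in \S \ref{s:example}.

\subsection{Notation}

The following symbols recur.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
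\item[ $M$ ] an $\omega$-categorical measurable structure
\item[ {$[a/B]$} ] the set of conjugates of $a$ over $B$ (\S \ref{ss:conv})
\item[ $d(a/B)$ ] the dimension of $[a/B]$ (\S \ref{ss:equations})
\item[ $\mu(a/B)$ ] the measure of $[a/B]$ (\S \ref{ss:equations})
\item[ $\mu_k(X)$ ] the $k$-dimensional measure of $X$ (\S \ref{ss:defn})
\item[ $s(x/F)$ ] the size of the interalgebraicity class of $x$ over $F$ (\S \ref{ss:rich})
\end{description}

\section{Measures} \label{s:meas}

\subsection{Overview}

We fix conventions in \S \ref{ss:conv} and recall the definition of a measurable structure in \S \ref{ss:defn}. In \S \ref{ss:equations} we rewrite the definition as a system of equations. In \S \ref{ss:count} we use these equations to express measures as weighted counts in finite sets.

\subsection{Conventions} \label{ss:conv}

Let $M$ be a countably infinite $\omega$-categorical structure in a countable language. We work in $M^{\eq}$, so algebraic closure includes imaginaries. All sets of parameters are finite. A finite tuple is treated as a single element, and concatenation is written as juxtaposition. ``Definable'' allows parameters.

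We write $[a/B]$ for the orbit of $a$ under the group $\Aut(M/B)$ of automorphisms fixing $B$, and $a \equiv_B a'$ if $a' \in [a/B]$. By the Ryll-Nardzewski theorem, $\Aut(M/B)$ has finitely many orbits on each sort, and these are the complete types over $B$. We use two consequences throughout: every $\Aut(M/B)$-invariant subset of a sort is $B$-definable, and $\acl(B)$ meets each sort in a finite set.

\subsection{Measurable structures} \label{ss:defn}

The following notion is due to Macpherson and Steinhorn \cite[\S 5]{MS}.

\begin{definition} \label{defn:meas}
The structure $M$ is \defn{measurable} if one can assign to each non-empty definable set $X$ a pair $h(X)=(\dim X, \mu(X))$ in $\bN \times \bR_{>0}$ so that the following hold.
\begin{enumerate}[(a)]
\item If $X$ is finite then $h(X)=(0,|X|)$.
\item In a $\varnothing$-definable family of sets, $h$ takes finitely many values, each on a $\varnothing$-definable set of parameters.
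\item If $X$ and $Y$ are disjoint then $\dim(X \cup Y)=\max(\dim X, \dim Y)$, and $\mu(X \cup Y)$ is the sum of the measures of those of $X$ and $Y$ that have this dimension.
\item If $f \colon X \to Y$ is a definable surjection, all of whose fibers have value $(e,\nu)$, then $h(X)=(e+\dim Y, \nu \cdot \mu(Y))$.
\end{enumerate}
\end{definition}

Such a function extends to the definable sets of $M^{\eq}$, with the same properties \cite[\S 5]{MS}. From now on $M$ is measurable, and we fix $h$ on $M^{\eq}$. By (b), $h$ is invariant under automorphisms. By (a) and (c), an infinite set has positive dimension, since otherwise its measure would exceed every integer.

For a definable set $X$ of dimension at most $k$, we put $\mu_k(X)=\mu(X)$ if $\dim X=k$, and $\mu_k(X)=0$ if $X$ is empty or $\dim X<k$. The function $\mu_k$ is monotone and finitely additive.

\subsection{The measure equations} \label{ss:equations}

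Write $h([a/B])=(d(a/B), \mu(a/B))$. Then $d(a/B)=0$ if and only if $a \in \acl(B)$. Applying Definition~\ref{defn:meas}(d) to the projection $[ab/B] \to [a/B]$ gives
\begin{equation} \label{eq:quad}
d(ab/B) = d(a/B)+d(b/aB), \qquad \mu(ab/B) = \mu(a/B) \cdot \mu(b/aB).
\end{equation}
If $X$ is $F$-definable of dimension at most $k$, then Definition~\ref{defn:meas}(c) gives
\begin{equation} \label{eq:lin}
\mu_k(X) = \sum \mu(x/F),
\end{equation}
where $x$ runs over representatives of the orbits of $\Aut(M/F)$ on $X$ with $d(x/F)=k$.

We say that $a$ is \defn{independent} from $C$ over $B$ if $d(a/BC)=d(a/B)$. By \eqref{eq:quad} this is symmetric in $a$ and $C$. By \eqref{eq:lin}, every $a$ has a conjugate over $B$ that is independent from $C$ over $B$. Elements $a_1, \ldots, a_m$ are \defn{independent} over $B$ if $d(a_1 \cdots a_m/B)=\sum_i d(a_i/B)$.

\begin{remark}
Take $X=[a/B]$ and $F=BC$ in \eqref{eq:lin}. The orbits on $X$ are then the amalgamations of $aB$ and $BC$ over $B$. Thus \eqref{eq:lin} is the amalgamation equation of \cite[\S 2.3]{HNS}, with only the terms of top dimension kept. Likewise, the symmetry of the left sides of \eqref{eq:quad} in $a$ and $b$ gives the quadratic relations of \cite[\S 2.4]{HNS}.
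\end{remark}

\subsection{Counting in classes} \label{ss:count}

Let $X$ be a non-empty $F$-definable set of dimension $k$, and let $\sim$ be an $F$-definable equivalence relation on $X$ with finite classes. The quotient $Z=X/{\sim}$ is an $F$-definable set in $M^{\eq}$, and it has dimension $k$. Let $K_1, \ldots, K_t$ be classes representing the $k$-dimensional orbits of $\Aut(M/F)$ on $Z$, and let $w_1, \ldots, w_t>0$ be the measures of these orbits. Note that $t \ge 1$.

\begin{lemma} \label{lem:count}
If $f \colon Y \to Z$ is an $F$-definable map with finite fibers, then
\begin{displaymath}
\mu_k(Y) = \sum_{j=1}^t w_j \, |f^{-1}(K_j)|.
\end{displaymath}
In particular, we have the following.
\begin{enumerate}[(a)]
\item If $S \subset X$ is $F$-definable then $\mu_k(S)=\sum_j w_j |S \cap K_j|$.
\item If $g$ is an $F$-definable map on $X$ such that $g(x)=g(x')$ implies $x \sim x'$, then $\mu_k(g(X))=\sum_j w_j |g(K_j)|$.
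\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of $f$ have constant size over each orbit $O$ on $Z$. If this size is $N>0$, then $f^{-1}(O)$ has dimension $\dim O$ and measure $N \mu(O)$, by Definition~\ref{defn:meas}(a,d). Summing over the finitely many orbits gives the formula. For (a), take $f$ to be the quotient map on $S$. For (b), take $f \colon g(X) \to Z$ to be the map sending $g(x)$ to the class of $x$.
\end{proof}

\section{Finite sets with small images} \label{s:folner}

\subsection{Overview}

This section proves Theorem~\ref{mainthm}. In \S \ref{ss:cuts} we study parameters that lower the dimension of a type as little as possible. The induction is carried out in \S \ref{ss:induct}, and it is applied to Hrushovski's construction in \S \ref{ss:hrush}. Nothing is used here beyond \S \ref{s:meas}.

\subsection{Minimal cuts} \label{ss:cuts}

Fix $a$ and $B$ with $n=d(a/B)>0$. Among all elements $v$ with $d(a/Bv)<n$, choose one for which $k=d(a/Bv)$ is largest. This is possible since dimensions are integers, and since $v=a$ satisfies the inequality. We call $v$ a \defn{minimal cut} for $a$ over $B$. For $v' \in [v/B]$, put
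\begin{displaymath}
X_{v'} = \{ x : xv' \equiv_B av \}.
\end{displaymath}
This is a subset of $[a/B]$ of dimension $k$ and measure $\mu(a/Bv)$.

\begin{lemma} \label{lem:cut-1}
If $v', v'' \in [v/B]$ are independent over $B$ then $\mu_k(X_{v'} \cap X_{v''})=0$.
\end{lemma}

\begin{proof}
Let $x$ lie in the intersection. By \eqref{eq:quad}, both $d(v'/Bx)$ and $d(v''/Bx)$ equal $d(v/B)-(n-k)$. Using \eqref{eq:quad} again, we find
\begin{displaymath}
d(x/Bv'v'') = n + d(v'v''/Bx) - 2d(v/B) \le n-2(n-k) < k.
\end{displaymath}
The result follows from \eqref{eq:lin}.
\end{proof}

\begin{lemma} \label{lem:cut-2}
Let $b$ be definable over $Ba$, with $d(b/B)<n$ and $d(b/Bv)=k$. Then $d(b/B)=k$.
\end{lemma}

\begin{proof}
We have $d(b/B) \ge k$. Suppose the inequality is strict. Choose $v' \equiv_{Bb} v$ independent from $a$ over $Bb$. Then
\begin{displaymath}
d(a/Bv') = d(b/Bv') + d(a/Bbv') = k + d(a/Bb) = k + n - d(b/B).
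\end{displaymath}
Since $k<d(b/B)<n$, this number lies strictly between $k$ and $n$. This contradicts the choice of $v$.
\end{proof}

\subsection{The induction} \label{ss:induct}

We first prove Theorem~\ref{mainthm} for a single type. The number of maps must be allowed to vary, since it can increase when the dimension drops.

\begin{proposition} \label{prop:folner}
Let $\pi_1, \ldots, \pi_r$ be $B$-definable maps on $[a/B]$ such that $d(\pi_i(a)/B)<d(a/B)$ for all $i$. For every $\epsilon>0$ there is a finite non-empty set $E \subset [a/B]$ with $|\pi_i(E)| \le \epsilon |E|$ for all $i$.
\end{proposition}

Put $n=d(a/B)$. If $r=0$ we can take $E=\{a\}$, and this covers the case $n=0$. So assume $n>0$. Let $v$ be a minimal cut for $a$ over $B$, let $k=d(a/Bv)$, and let
\begin{displaymath}
J = \{ i : d(\pi_i(a)/Bv)=k \}.
\end{displaymath}
The next lemma deals with the maps indexed by $J$.

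\begin{lemma} \label{lem:folner}
There are a finite set of parameters $F \supset B$ and a finite non-empty set $K \subset [a/B]$ with the following properties.
\begin{enumerate}[(a)]
\item $K$ is a class of an $F$-definable equivalence relation on an $F$-definable subset of $[a/B]$. Its elements are interalgebraic over $F$, and have dimension $k$ over $F$.
\item $|\pi_i(K)| \le \epsilon |K|$ for all $i \in J$.
\item $d(\pi_i(x)/F)<k$ for all $i \notin J$ and all $x \in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=\mu(a/Bv)$ and $\beta=\sum_{i \in J} \mu(\pi_i(a)/B)$. Choose $m \ge 1$ with $\beta \le \epsilon m \gamma$, and choose $v_1, \ldots, v_m \in [v/B]$ independent over $B$. Let $F=Bv_1 \cdots v_m$, and let
\begin{displaymath}
X = \{ x \in X_{v_1} \cup \cdots \cup X_{v_m} : d(x/F)=k \}.
\end{displaymath}
This set is $F$-definable. By Lemma~\ref{lem:cut-1} and \eqref{eq:lin}, we have $\mu_k(X)=m\gamma$. For $x,x' \in X$, write $x \sim x'$ if $\acl(Fx)=\acl(Fx')$. This is an $F$-definable equivalence relation with finite classes, and every class satisfies (a).

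Let $x \in X \cap X_{v_l}$. If $i \notin J$ then $d(\pi_i(x)/F) \le d(\pi_i(x)/Bv_l)<k$. Thus every class satisfies (c). If $i \in J$ then $x$ and $\pi_i(x)$ have the same dimension over $Bv_l$, and so $x \in \acl(F\pi_i(x))$ by \eqref{eq:quad}. Hence, for $i \in J$, the equality $\pi_i(x)=\pi_i(x')$ implies $x \sim x'$.

For $i \in J$, the set $\pi_i(X)$ is contained in $[\pi_i(a)/B]$, which has dimension $k$ by Lemma~\ref{lem:cut-2}. Therefore $\mu_k(\pi_i(X)) \le \mu(\pi_i(a)/B)$. Let $K_j$ and $w_j$ be as in \S \ref{ss:count}. By Lemma~\ref{lem:count}, we have
\begin{displaymath}
\sum_j w_j \sum_{i \in J} |\pi_i(K_j)| \le \beta \le \epsilon m \gamma = \epsilon \sum_j w_j |K_j|.
\end{displaymath}
Since the $w_j$ are positive, one of the classes $K_j$ satisfies (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:folner}]
We use induction on $n$, for all $a$, $B$, $r$ and $\epsilon$ at once. Take $F$ and $K$ from Lemma~\ref{lem:folner}, and let $c=(x_1, \ldots, x_N)$ be an enumeration of $K$. By part (a) of the lemma, $d(c/F)=k<n$. For $i \notin J$ and $1 \le l \le N$, define a map $\rho_{i,l}$ on $[c/F]$ by applying $\pi_i$ to the $l$th coordinate. By part (c), $d(\rho_{i,l}(c)/F)<k$. The inductive hypothesis thus gives a finite non-empty set $E' \subset [c/F]$ such that
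\begin{displaymath}
|\rho_{i,l}(E')| \le \frac{\epsilon}{N!} \, |E'| \qquad \text{for all $i \notin J$ and all $l$.}
\end{displaymath}

Each member of $E'$ enumerates a conjugate of $K$ over $F$. Let $T$ be the number of conjugates that occur, and let $E \subset [a/B]$ be their union. Distinct conjugates are disjoint, being classes of one equivalence relation, and so $|E|=NT$. Each has $N!$ enumerations, and so $|E'| \le N! \, T$.

For $i \in J$, part (b) of the lemma gives $|\pi_i(E)| \le T \, |\pi_i(K)| \le \epsilon |E|$. For $i \notin J$, we have
\begin{displaymath}
|\pi_i(E)| \le \sum_{l=1}^N |\rho_{i,l}(E')| \le N \cdot \frac{\epsilon}{N!} \cdot N! \, T = \epsilon |E|.
\end{displaymath}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $X$ and the maps $\pi_i$ be defined over $B$, and choose $a \in X$ with $d(a/B)=\dim X$. Fix $i$ and put $b=\pi_i(a)$. The fiber over $b$ is infinite, so it contains an element $a' \notin \acl(Bb)$. By \eqref{eq:quad}, we have
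\begin{displaymath}
d(b/B) < d(a'/B) \le d(a/B).
\end{displaymath}
Thus Proposition~\ref{prop:folner} applies to $[a/B] \subset X$.
\end{proof}

\subsection{Hrushovski's construction} \label{ss:hrush}

We now deduce the corollary, and then explain its scope.

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $R \subset N^r$ be a sparse $\varnothing$-definable relation on the $\omega$-categorical structure $N$, with constant $C>0$. Choose a tuple of $R$ that is not algebraic over any of its entries, and let $X \subset R$ be its orbit under $\Aut(N)$. Then $X$ is definable in $N$, and the non-empty fibers of its $r$ coordinate projections are infinite.

Suppose $N$ is interpretable in an $\omega$-categorical measurable structure $M$. We may then regard $X$ and its projections as definable in $M^{\eq}$. Apply Theorem~\ref{mainthm} with $\epsilon<1/(rC)$ to obtain $E \subset X$, and let $A \subset N$ be the set of entries of tuples in $E$. Then
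\begin{displaymath}
|E| \le C|A| \le Cr\epsilon |E| < |E|,
\end{displaymath}
a contradiction.
\end{proof}

Hrushovski's construction \cite{Pseudo, Lascar, Evans1} starts with relation symbols $R_i$ and weights $\alpha_i>0$. The \defn{predimension} of a finite structure $A$ is
\begin{displaymath}
\delta(A) = |A| - \sum_i \alpha_i \, e_i(A),
\end{displaymath}
where $e_i(A)$ counts the tuples in $A$ that satisfy $R_i$, possibly up to reordering. One also chooses a non-negative, increasing, unbounded \defn{control function} $f$. For suitable choices, the finite structures all of whose substructures $A$ satisfy $\delta(A) \ge f(|A|)$ have an $\omega$-categorical generic limit $M_f$. We call $M_f$ \defn{non-degenerate} if one of the relations $R_i$ is.

\begin{corollary}
A non-degenerate $\omega$-categorical Hrushovski construction is not interpretable in any $\omega$-categorical measurable structure.
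\end{corollary}

\begin{proof}
Every finite $A \subset M_f$ has $\delta(A) \ge 0$, and so $e_i(A) \le |A|/\alpha_i$. Thus each $R_i$ is sparse, and Corollary~\ref{maincor} applies.
\end{proof}

\begin{remark}
The proof uses nothing about $f$ except that it is non-negative. It also does not need $M_f$ to be simple, or the weights to be rational. It applies equally when $|A|$ is replaced in the predimension by a smaller quantity, such as linear dimension.
\end{remark}

\section{Growth of algebraic closure} \label{s:growth}

\subsection{Overview}

This section proves Theorem~\ref{mainthm2}. The facts we need from simplicity theory are stated in \S \ref{ss:background}. In \S \ref{ss:curves} we put a non-linear family of curves in a convenient form. In \S \ref{ss:rich} we show that such a family repeatedly squares the size of interalgebraicity classes.

\subsection{Background} \label{ss:background}

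A measurable structure is supersimple of finite $\SU$-rank \cite{MS, EM}. Marimon \cite{Marimon} showed that if it is $\omega$-categorical, then $h$ can be chosen so that dimension equals $\SU$-rank. We make this choice. By \eqref{eq:quad} and the additivity of finite $\SU$-rank, the equality also holds in $M^{\eq}$. Thus independence in the sense of \S \ref{ss:equations} is non-forking.

In a supersimple theory, the canonical base of a strong type is interalgebraic with an element of $M^{\eq}$. It is algebraic over any set over which the type does not fork, it is unchanged up to interalgebraicity in a non-forking extension, and it is algebraic over a finite initial segment of any Morley sequence in the type. See \cite{Wagner} for these facts.

A supersimple theory of finite rank is one-based if its types of rank one are \cite{HKP}. A Lascar strong type of rank one is one-based if and only if it is \defn{linear}, which means that every rank one type of a pair of its realizations has a canonical base of rank at most one \cite{dPK}.

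Assume for the rest of this section that $M$ is not one-based. We name finitely many parameters and omit them from the notation. The results just quoted then give a complete type $D$ of dimension one, elements $x,y \in D$, and an element $c$ such that
\begin{equation} \label{eq:curve}
d(xy/c)=1, \qquad d(c) \ge 2,
\end{equation}
and such that $c$ is interalgebraic with the canonical base of $xy$ over $c$. Since $D$ has dimension one, \eqref{eq:quad} shows that algebraic closure on $D$ has the exchange property over any base.

\subsection{A family of curves} \label{ss:curves}

We replace the parameter $c$ by independent points of $D$. In what follows, $u=(w,z_1,z_2)$ denotes a tuple in $D^{\ell}$, where $z_1$ and $z_2$ are its last two entries.

\begin{lemma} \label{lem:curves}
There are an integer $\ell \ge 2$ and a complete type $Q \subset D^{\ell} \times D \times D$ with the following properties.
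\begin{enumerate}[(a)]
\item If $(u,x,y) \in Q$, then $x$ and the entries of $u$ are independent, and $x$ and $y$ are interalgebraic over $u$.
\item Suppose $(u,x,y)$ and $(u',x,y)$ belong to $Q$, and $x \notin \acl(uu')$. Then $u$ and $u'$ are not independent. If moreover $w'=w$, then $z'_1, z'_2 \in \acl(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$, $y$ and $c$ be as in \eqref{eq:curve}. If $x \in \acl(c)$, then $d(xy/x)=d(xy/c)=1$, so the canonical base is algebraic over $x$. This contradicts $d(c) \ge 2$. Thus $x \notin \acl(c)$, and likewise $y \notin \acl(c)$. It follows that $x$ and $y$ are interalgebraic over $c$.

Choose a Morley sequence $x_1y_1, \ldots, x_ty_t$ in the strong type of $xy$ over $c$, independent from $xy$ over $c$, and long enough that $c$ is algebraic over it. Write $\bar{x}=(x_1, \ldots, x_t)$ and $\bar{y}=(y_1, \ldots, y_t)$. The entries of $\bar{x}$ are independent over $c$, so $\bar{x}$ is independent from $c$. Over $\bar{x}$, the elements $c$ and $\bar{y}$ are interalgebraic. Hence a maximal subtuple of $\bar{y}$ that is independent over $\bar{x}$ has length $d(c) \ge 2$. Let $u$ consist of $\bar{x}$ followed by such a subtuple. Then the entries of $u$ are independent, and
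\begin{displaymath}
c \in \acl(u), \qquad z_1,z_2 \in \acl(wc), \qquad d(xy/uc)=1.
\end{displaymath}
Let $Q$ be the type of $(u,x,y)$. Then (a) holds.

In (b), we may assume by homogeneity that $(u,x,y)$ is the tuple just built. Choose $c'$ with $u'c'xy \equiv ucxy$. We have $d(xy/uu')=1$, since $x \notin \acl(uu')$. The strong type of $xy$ over $uu'$ is therefore a non-forking extension of its strong types over $c$ and over $c'$. Hence $\acl(c)=\acl(c')$. The non-algebraic element $c$ thus lies in $\acl(u) \cap \acl(u')$, and so $u$ and $u'$ are not independent. If $w'=w$, then $z'_1,z'_2 \in \acl(wc')=\acl(wc) \subset \acl(u)$.
\end{proof}

\subsection{Rich sets of parameters} \label{ss:rich}

For a definable set $S \subset D^t$, put $\bP(S)=\mu_t(S)/\mu(D)^t$. By Definition~\ref{defn:meas}, this is a finitely additive probability measure. It satisfies Fubini's theorem, in the sense that $\bP(S)$ is the average of the probabilities of the fibers of any coordinate projection. For any $F$, the tuples whose entries are independent over $F$ have probability one.

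Call $(u,x)$ \defn{good} if $(u,x,y) \in Q$ for some $y$. By Lemma~\ref{lem:curves}(a), the good pairs have probability $p>0$. Since $D$ is a complete type, for each fixed $x \in D$ the set of $u$ with $(u,x)$ good also has probability $p$.

For $x \in D$ and a finite set $F$, put
\begin{displaymath}
s(x/F) = |(D \cap \acl(Fx)) \setminus \acl(F)|.
\end{displaymath}
If $x \notin \acl(F)$, this is the number of elements of $D$ interalgebraic with $x$ over $F$. We say that $F$ is \defn{$s$-rich} if the set of $x \in D$ with $s(x/F)<s$ has probability at most $p/4$.

\begin{lemma} \label{lem:rich-1}
For every $s$ there is an $s$-rich finite subset of $D$.
\end{lemma}

\begin{proof}
Consider tuples $(\bar{u},x)=(u^1, \ldots, u^m, x)$ in $D^{m\ell+1}$ with independent entries. For fixed $x$, the events ``$(u^j,x)$ is good'' are independent and have probability $p$. So if $m$ is large, then with probability at least $1-p/4$ at least $s$ of them occur.

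Each good pair $(u^j,x)$ gives an element $y_j \in D$ with $(u^j,x,y_j) \in Q$. This element is interalgebraic with $x$ over $\bar{u}$. The $y_j$ are distinct, by Lemma~\ref{lem:curves}(b). Thus $s(x/\bar{u}) \ge s$ with probability at least $1-p/4$. By Fubini's theorem, some $\bar{u}$ is $s$-rich.
\end{proof}

The next lemma is the main step. Its constants do not depend on $F$ or $s$.

\begin{lemma} \label{lem:rich-2}
There are an integer $m$ and a real number $0<\eta \le 1$ with the following property. If $F$ is $s$-rich, then $F\bar{u}$ is $\eta s^2$-rich for some $\bar{u} \in D^{m\ell}$.
\end{lemma}

\begin{proof}
Choose $m \ge 1$ with $(1-p/2)^m \le p/8$, and put $\epsilon=p/(8m)$. Let $L=|D \cap \acl(u)|$ for $(u,x,y) \in Q$, and put $\eta=\epsilon/L^2$. Let $X$ be the set of tuples $(\bar{u},x)=(u^1, \ldots, u^m, x)$ in $D^{m\ell+1}$ whose entries are independent over $F$. Write $u^j=(w^j,z^j_1,z^j_2)$.

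Call an index $j$ \defn{useful} if $(u^j,x)$ is good and both $s(z^j_1/F)$ and $s(z^j_2/F)$ are at least $s$. For fixed $x$, these events are independent. Since $F$ is $s$-rich, each has probability at least $p-2(p/4)=p/2$. So the probability that no index is useful is at most $p/8$.

Fix $j$. Call two tuples in $X$ \defn{$j$-equivalent} if one is obtained from the other by replacing each of $z^j_1$ and $z^j_2$ with an element of $D$ interalgebraic with it over $F$. Any such replacement stays in $X$, so the class of a tuple has $s(z^j_1/F) \, s(z^j_2/F)$ elements. Let $S_j \subset X$ be the set of tuples for which $(u^j,x)$ is good, but for which this holds for less than an $\epsilon$ fraction of the $j$-equivalence class. Then $S_j$ is $F$-definable, and $|S_j \cap K| \le \epsilon |K|$ for every class $K$. By Lemma~\ref{lem:count}(a), we have $\bP(S_j) \le \epsilon$.

It follows that, with probability at least $1-p/8-m\epsilon=1-p/4$, there is a useful index $j$ such that $(\bar{u},x) \notin S_j$. Suppose this happens. There are then at least $\epsilon s^2$ pairs $(z'_1,z'_2)$ in $D \cap \acl(F\bar{u})$ such that $((w^j,z'_1,z'_2),x)$ is good. For each pair, choose $y$ with $((w^j,z'_1,z'_2),x,y) \in Q$. Each $y$ is interalgebraic with $x$ over $F\bar{u}$. Since $x \notin \acl(F\bar{u})$, Lemma~\ref{lem:curves}(b) shows that a given $y$ arises from at most $L^2$ pairs. Hence $s(x/F\bar{u}) \ge \eta s^2$.

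This inequality therefore holds with probability at least $1-p/4$. By Fubini's theorem, $F\bar{u}$ is $\eta s^2$-rich for some $\bar{u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
By Lemma~\ref{lem:rich-1}, there is a finite set $F_0 \subset D$ that is $2\eta^{-1}$-rich. Applying Lemma~\ref{lem:rich-2} a total of $t$ times gives a set $F_t \subset D$, of size at most $|F_0|+tm\ell$, that is $\eta^{-1} 2^{2^t}$-rich. As $p/4<1$, there is some $x \in D$ such that $\acl(F_tx)$ contains at least $2^{2^t}$ elements of $D$.

Let $S$ be the sort containing $D$. Each element of $S$ is definable over a tuple from $M$ of a fixed length, and the parameters named in \S \ref{ss:background} are definable over a finite subset of $M$. So there is an integer $C$ such that $g_S(C(t+1)) \ge 2^{2^t}$ for all $t \ge 0$. Since $g_S$ is non-decreasing, the theorem holds with $c=1/(2C)$.
\end{proof}

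\section{Some examples} \label{s:example}

\subsection{Overview}

For triple systems of dimension one, a single round of the argument in \S \ref{s:folner} already gives a dense finite set. We carry out this computation in \S \ref{ss:triple}, and compare it with vector spaces in \S \ref{ss:vector}.

\subsection{Triple systems} \label{ss:triple}

Suppose $M$ carries a $\varnothing$-definable $3$-uniform hypergraph in which two points lie in at most one edge. Assume that $\Aut(M)$ is transitive, that $h(M)=(1,1)$, and that the ordered pairs of distinct points lying in an edge form a set of dimension two and measure $p$.

Let $F=\{z_1, \ldots, z_m\}$ consist of independent points, and let $X=M \setminus \acl(F)$. Join $x,y \in X$ if $\{x,y,z_l\}$ is an edge for some $l$. Joined points are interalgebraic over $F$. The set $X$ has measure $1$. Each $l$ contributes a set of ordered pairs of measure $p$, and these sets are disjoint. By Lemma~\ref{lem:count}, some interalgebraicity class $K$ contains at least $mp|K|$ ordered pairs of joined points. Thus $|K|>mp$, and $K \cup F$ contains at least $mp|K|/2$ edges.

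Now let $\delta(A)$ be the number of points in $A$ minus the number of edges. We find
\begin{displaymath}
\delta(K \cup F) \le m - \big( \tfrac{1}{2} mp - 1 \big) |K|,
\end{displaymath}
which is negative once $m \ge 2(1+p)/p^2$. So $M$ cannot be a Hrushovski construction for this predimension. The number of parameters needed grows as $p$ shrinks, and $p$ is not known in advance. This is why the argument uses measure equations over bases of unbounded size.

\subsection{Vector spaces} \label{ss:vector}

Let $M$ be the set of non-zero vectors in an infinite $\bF_2$-vector space, and let the edges be the triples that sum to zero. The hypotheses of \S \ref{ss:triple} hold with $p=1$. The classes $K$ are the non-trivial cosets of the span of $F$, and the graph on each class is the $m$-dimensional cube. The set $K \cup F$ has $2^m+m$ points and $m2^{m-1}$ edges, so the count in \S \ref{ss:triple} is exact. Here $s(x/F)=2^m$. Adding a parameter doubles this number, whereas in the situation of Lemma~\ref{lem:rich-2} a bounded number of parameters essentially squares it.

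\begin{thebibliography}{BLPS}

\bibitem[BFM]{BFM} J.~Baldwin, J.~Freitag, S.~Mutchnik. Simple homogeneous structures and indiscernible sequence invariants. arXiv:2405.08211.

\bibitem[BLPS]{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres, O.~Schramm. Group-invariant percolation on graphs. \emph{Geom. Funct. Anal.} \textbf{9} (1999), 29--66.

\bibitem[CHL]{CHL} G.~Cherlin, L.~Harrington, A.~H.~Lachlan. $\aleph_0$-categorical, $\aleph_0$-stable structures. \emph{Ann. Pure Appl. Logic} \textbf{28} (1985), 103--135.

\bibitem[dPK]{dPK} T.~de Piro, B.~Kim. The geometry of 1-based minimal types. \emph{Trans. Amer. Math. Soc.} \textbf{355} (2003), 4241--4263.

\bibitem[El]{Elwes} R.~Elwes. Asymptotic classes of finite structures. \emph{J. Symbolic Logic} \textbf{72} (2007), 418--438.

\bibitem[EM]{EM} R.~Elwes, D.~Macpherson. A survey of asymptotic classes and measurable structures. In \emph{Model theory with applications to algebra and analysis, Vol.~2}, London Math. Soc. Lecture Note Ser. 350, Cambridge University Press, 2008.

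\bibitem[Ev1]{Evans1} D.~M.~Evans. $\aleph_0$-categorical structures with a predimension. \emph{Ann. Pure Appl. Logic} \textbf{116} (2002), 157--186.

\bibitem[Ev2]{Evans2} D.~M.~Evans. Higher amalgamation properties in measured structures. arXiv:2202.10183.

\bibitem[EHN]{EHN} D.~M.~Evans, J.~Hubi\v{c}ka, J.~Ne\v{s}et\v{r}il. Automorphism groups and Ramsey properties of sparse graphs. \emph{Proc. London Math. Soc.} \textbf{119} (2019), 515--546.

\bibitem[Ga]{Gaboriau} D.~Gaboriau. Co\^ut des relations d'\'equivalence et des groupes. \emph{Invent. Math.} \textbf{139} (2000), 41--98.

\bibitem[HNS]{HNS} N.~Harman, I.~Nekrasov, A.~Snowden. Arboreal tensor categories. arXiv preprint, 2023.

\bibitem[HS]{HS} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526.

\bibitem[HKP]{HKP} B.~Hart, B.~Kim, A.~Pillay. Coordinatisation and canonical bases in simple theories. \emph{J. Symbolic Logic} \textbf{65} (2000), 293--309.

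\bibitem[Hr1]{Pseudo} E.~Hrushovski. A stable $\aleph_0$-categorical pseudoplane. Unpublished notes, 1988.

\bibitem[Hr2]{Unimod} E.~Hrushovski. Unimodular minimal structures. \emph{J. London Math. Soc.} \textbf{46} (1992), 385--396.

\bibitem[Hr3]{Lascar} E.~Hrushovski. Simplicity and the Lascar group. Unpublished notes, 1997.

\bibitem[MS]{MS} D.~Macpherson, C.~Steinhorn. One-dimensional asymptotic classes of finite structures. \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 411--448.

\bibitem[Ma]{Marimon} P.~Marimon. On the non-measurability of $\omega$-categorical Hrushovski constructions. arXiv preprint, 2022.

\bibitem[Wa]{Wagner} F.~O.~Wagner. \emph{Simple theories}. Kluwer, 2000.

\end{thebibliography}

\end{document}
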